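\documentclass[reqno]{amsart}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{THEOREM}
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[BCS Critical Temperature at Low Density]{A Short Proof of the Low Density Formula for the BCS Critical Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Hainzl and Seiringer that, for a potential with scattering length $a<0$ and no bound states, the BCS critical temperature is asymptotic to
$$
\frac 8\pi\, e^{\gamma-2}\, \mu\, e^{\pi/(2\sqrt\mu a)}
$$
as the chemical potential $\mu$ tends to zero. The hypotheses are the original ones. Completing a square reduces the problem to an almost constant Hermitian kernel on a probability space. Its lowest eigenvalue is then bounded above by its mean and below by minus its root mean square, and no spectral perturbation theory is needed.
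\end{abstract}

\maketitle

\section{Introduction and Main Result}

In BCS theory \cite{bcs}, a Fermi gas with pair interaction $2V$, chemical potential $\mu>0$ and temperature $T>0$ is superfluid when the gap equation
\begin{equation}\label{gap}
\Delta(p) = - \frac 1{(2\pi)^{3/2}} \int_{\R^3} \hat V(p-q) \frac{\Delta(q)}{E(q)} \tanh\frac{E(q)}{2T}\, dq
\end{equation}
has a solution $\Delta\neq 0$. Here $E(p)=\sqrt{(p^2-\mu)^2+|\Delta(p)|^2}$, and the hat denotes the unitary Fourier transform. Hainzl, Hamza, Seiringer and Solovej \cite{HHSS} showed that this happens exactly below the following temperature.

\begin{definition}
For real $V\in L^{3/2}(\R^3)$ and $\mu>0$, the {\it critical temperature} is
\begin{equation}\label{deftc}
\boxed{\ T_c = \inf\left\{T>0 \,:\, K_{T,\mu}+V\geq 0\right\}\ }
\end{equation}
where, with $p=-i\nabla$,
$$
K_{T,\mu} = \frac{|p^2-\mu|}{\tanh(|p^2-\mu|/(2T))}\,,
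$$
and the inequality is one of quadratic forms on $H^1(\R^3)$.
\end{definition}

At low density, that is, for $\mu\to0$ with $V$ fixed, the asymptotics of $T_c$ involves the potential only through one number. We define it as in \cite{HS}, writing $V^{1/2}=(\sgn V)|V|^{1/2}$.

\begin{definition}
Let $V\in L^1(\R^3)\cap L^{3/2}(\R^3)$ be real, and put $B=V^{1/2}\frac1{p^2}|V|^{1/2}$. If $1+B$ is invertible on $L^2(\R^3)$, the {\it scattering length} of $2V$ is
\begin{equation}\label{defa}
\boxed{\ a = \frac1{4\pi}\langle |V|^{1/2}|\,(1+B)^{-1}\,|V^{1/2}\rangle\ }
\end{equation}
\end{definition}

The purpose of this note is a new proof of the main result of \cite{HS}.

\begin{thm}[Hainzl and Seiringer]\label{main}
Let $V$ be real, with $(1+|x|)V\in L^1(\R^3)\cap L^{3/2}(\R^3)$. If the spectrum of $B$ lies in $(-1,\infty)$ and $a<0$, then
\begin{equation}\label{eq:main}
\boxed{\ \lim_{\mu\to0}\left(\ln\frac\mu{T_c}+\frac\pi{2\sqrt\mu\,a}\right) = 2-\gamma-\ln\frac8\pi\ }
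\end{equation}
where $\gamma$ is Euler's constant.
\end{thm}

The formula goes back to the physics literature \cite{gorkov,leg,NS}. The only earlier proof we know is that of \cite{HS}, which is reviewed in \cite[Thm.~3.4]{HSrev} and was adapted to the energy gap by Lauritsen \cite{Lau}. It writes the non-self-adjoint operator $V^{1/2}K_{T,\mu}^{-1}|V|^{1/2}$ as the sum of $B$, a rank one term and a remainder. After an a priori bound on $T_c$ and a norm estimate for the remainder, a first perturbation argument locates $T_c$ roughly. A second order resolvent expansion then gives the constant. Its linear term needs an estimate of its own, which relies on a weighted bound for the zero energy scattering solution.

Here we use a variational argument instead. We compare $K_{T,\mu}^{-1}$ with the free resolvent at the {\it negative} energy $-3\mu$. The difference is positive, so up to a factor it is a probability measure $\nu$ on momentum space. Whether $K_{T,\mu}+V\geq0$ is then decided by the lowest eigenvalue $\lambda$ of the two-body $t$-matrix $t(p,q)$, acting on $L^2(\nu)$. As for any Hermitian kernel on a probability space,
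\begin{equation}\label{squeeze}
-\left(\iint |t(p,q)|^2\,d\nu(p)\,d\nu(q)\right)^{1/2} \leq \lambda \leq \iint t(p,q)\,d\nu(p)\,d\nu(q)\,.
\end{equation}
The left side is minus the Hilbert--Schmidt norm, and the right side comes from the trial function $1$. The mean of $t$ is negative, so the two sides differ only by a term of the order of the variance of $t$. This is $O(\mu)$, while (\ref{eq:main}) requires an accuracy of only $o(\sqrt\mu)$.

Several ingredients are known. Trading $V$ for a $t$-matrix is the standard formal treatment of (\ref{gap}) in physics \cite{gorkov,leg,RDS}, and the subtraction of a free resolvent, at energy zero, is used in \cite{HS}. Lemma~\ref{criterion} below is a criterion of Birman--Schwinger type (compare \cite{FHNS}), which we obtain from the variational formula for the parallel sum \cite{AD}. What appears to be new is the use of the energy shift to gain positivity, and of (\ref{squeeze}) in place of perturbation theory. Beyond elementary functional analysis, the proof uses Sobolev's inequality $\|u\|_6\leq C\|\nabla u\|_2$ \cite[Thm.~8.3]{LL} and one classical integral, which is worked out in the appendix.

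\section{Proof}

Fix $s\neq0$ and set
\begin{equation}\label{defT}
T = \frac8\pi\, e^{\gamma-2+s}\,\mu\, e^{\pi/(2\sqrt\mu a)}\,,\qquad K=K_{T,\mu}\,.
\end{equation}
We shall show that, for small $\mu$, the inequality $K+V\geq0$ holds if $s>0$ and fails if $s<0$. Since $K_{T,\mu}$ increases with $T$, this gives $T_c\leq T$ in the first case and $T_c\geq T$ in the second. As $|s|$ can be arbitrarily small, (\ref{eq:main}) follows. All limits below refer to $\mu\to0$, and constants $C$ do not depend on $\mu$. Because $a<0$ we have $T/\mu\to0$, and we may assume that $T<\mu$.

Let $\kappa=\sqrt{3\mu}$. From $y\leq y\coth y\leq y+1$ for $y>0$ we get $|p^2-\mu|\leq K<p^2+\kappa^2$. Hence
$$
\frac1K = G+R\,,\qquad\text{with}\quad G=\frac1{p^2+\kappa^2}\quad\text{and}\quad R(p)>0\,,
$$
and $R(p)\leq (p^2-\mu)^{-1}-(p^2+3\mu)^{-1}\leq 8\mu|p|^{-4}$ for $p^2\geq2\mu$. Adding the identity $(2\pi)^{-3}\int(p^{-2}-G)\,dp=\kappa/(4\pi)$ to the integral (\ref{bcsint}) of the appendix, and inserting (\ref{defT}), we find
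\begin{equation}\label{mass}
M := \frac1{(2\pi)^3}\int_{\R^3}R(p)\,dp = -\frac{1-\kappa a}{4\pi a}-\frac{s\sqrt\mu}{2\pi^2}+o(\sqrt\mu)\,.
\end{equation}
In particular, $M$ has a positive limit. The even probability measure $d\nu=(2\pi)^{-3}M^{-1}R(p)\,dp$ therefore satisfies
\begin{equation}\label{moment}
\int\min\{1,p^2\}\,d\nu(p) \leq 2\mu + C\mu\int_{\R^3}\frac{\min\{1,p^2\}}{|p|^4}\,dp \leq C\mu\,.
\end{equation}

Next we define the $t$-matrix. By the inequalities of H\"older and Sobolev, $Y=|V|^{1/2}|p|^{-1}$ is bounded. Thus $B=(\sgn V)YY^*$ has the same non-zero spectrum as the self-adjoint operator $Y^*(\sgn V)Y=|p|^{-1}V|p|^{-1}$, and the hypothesis on $B$ gives $p^2+V\geq\epsilon p^2$ for some $\epsilon>0$. Consequently
$$
S=p^2+\kappa^2+V
$$
is an isomorphism from $H^1$ onto $H^{-1}\supset L^{6/5}$. Since $\|u\|_6^2\leq C\langle u|S|u\rangle$, its inverse is bounded from $L^{6/5}$ to $L^6$, uniformly in $\mu$. For $v\in L^\infty$ we put
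$$
tv = Vv-VS^{-1}Vv\,,\qquad \|v\|_V=\|Vv\|_1+\|Vv\|_{6/5}\,.
$$
Note that $\|1+|x|\|_V<\infty$, because $L^1\cap L^{3/2}\subset L^{6/5}$. By H\"older's inequality,
\begin{equation}\label{tbound}
\|tv\|_1\leq C\|v\|_V\,.
\end{equation}
So $\langle u|t|v\rangle=\int\overline{u}\,tv\,dx$ is a bounded Hermitian form on $L^\infty$. With $e_p(x)=e^{ipx}$, let
$$
t(p,q)=\langle e_p|t|e_q\rangle\,,\qquad b=t(0,0)=\langle1|t|1\rangle\,.
$$
This kernel is bounded, continuous and Hermitian. It defines a self-adjoint operator on $L^2(\nu)$, and we denote the bottom of its spectrum by $\lambda$.

\begin{lem}\label{criterion}
$K+V\geq0$ if and only if $1+M\lambda\geq0$.
\end{lem}

\begin{proof}
The form domain $Q$ of $R^{-1}$ consists of the functions $v=\int f(p)e_p\,d\nu(p)$ with $f\in L^2(\nu)$. These are bounded, and they lie in $H^1$ because $R^{-1}\geq K$. For $u\in H^1$ and $v\in Q$, the Cauchy--Schwarz inequality gives, pointwise in $p$,
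$$
K|\hat u+\hat v|^2 = \frac{|\hat u+\hat v|^2}{G+R}\leq\frac{|\hat u|^2}G+\frac{|\hat v|^2}R\,.
$$
Every $\psi\in H^1$ has a decomposition $\psi=u+v$ with equality, namely $u=GK\psi$ and $v=RK\psi$. Integrating and adding $\int V|u+v|^2$, we see that $K+V\geq0$ if and only if
$$
\langle u|S|u\rangle+2\re\langle u|V|v\rangle+\langle v|V|v\rangle+\langle v|R^{-1}|v\rangle\geq0
$$
for all $u\in H^1$ and $v\in Q$. The minimum over $u$ is attained at $u=-S^{-1}Vv$. By the theorems of Fubini and Plancherel, it equals
$$
\langle v|t|v\rangle+\langle v|R^{-1}|v\rangle = \iint\overline{f(p)}\,t(p,q)f(q)\,d\nu(p)\,d\nu(q)+\frac1M\int|f|^2\,d\nu\,.
$$
This is non-negative for all $f$ exactly when $\lambda+1/M\geq0$.
\end{proof}

The scattering length enters through the number $b$.

\begin{lem}\label{origin}
$\displaystyle b=\frac{4\pi a}{1-\kappa a}+o(\sqrt\mu)$.
\end{lem}

\begin{proof}
The function $g=|V|^{1/2}(1+B)^{-1}V^{1/2}$ is independent of $\mu$, and lies in $L^1\cap L^{6/5}$ since $|V|^{1/2}\in L^2\cap L^3$. It satisfies $g+Vp^{-2}g=V$ and $\int g=4\pi a$. Write $p^{-2}g=Gg+\kappa h$, where
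$$
h(x)=\frac1{4\pi}\int_{\R^3}\frac{1-e^{-\kappa|x-y|}}{\kappa|x-y|}\,g(y)\,dy\,.
$$
The fraction in the integrand lies between $0$ and $1$ and tends to $1$. By dominated convergence, $h\to a$ pointwise and boundedly, and so $\|h-a\|_V\to0$.

Now $Gg\in H^1$ and $SGg=g+VGg=V(1-\kappa h)$, whence
$$
t(1-\kappa h)=V(1-\kappa h)-VGg=g\,.
$$
Integrating this identity and using (\ref{tbound}), we obtain
$$
4\pi a=(1-\kappa a)\,b-\kappa\langle1|t|h-a\rangle=(1-\kappa a)\,b+o(\kappa)\,,
$$
as claimed.
\end{proof}

It remains to evaluate the two sides of (\ref{squeeze}).

\begin{lem}\label{bottom}
$\lambda=b+o(\sqrt\mu)$.
\end{lem}

\begin{proof}
If $|u|,|v|\leq1$, then (\ref{tbound}) and the symmetry of $t$ give
\begin{equation}\label{lip}
\big|\langle u|t|v\rangle-b\big|\leq\big|\langle u|t|v-1\rangle\big|+\big|\langle 1|t|u-1\rangle\big|\leq C\|v-1\|_V+C\|u-1\|_V\,.
\end{equation}
We first take $u=e_p$ and $v=e_q$. Since $|e_p(x)-1|\leq2\min\{1,|p|\}(1+|x|)$, it follows from (\ref{moment}) that
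\begin{equation}\label{variance}
\iint|t(p,q)-b|^2\,d\nu(p)\,d\nu(q)\leq C\mu\,.
\end{equation}
Next we take $u=v=\phi$, where $\phi=\int e_p\,d\nu(p)$. As $\nu$ is even, the same bound on $e_p-1$ gives
$$
0\leq1-\phi(x)=\frac12\int|e_p(x)-1|^2\,d\nu(p)\leq\min\left\{2,\,C\mu(1+|x|)^2\right\}.
$$
Thus $(1-\phi)/\sqrt\mu$ tends to zero pointwise and is bounded by $C(1+|x|)$. By dominated convergence $\|1-\phi\|_V=o(\sqrt\mu)$, and (\ref{lip}) yields
\begin{equation}\label{mean}
\iint t(p,q)\,d\nu(p)\,d\nu(q)=\langle\phi|t|\phi\rangle=b+o(\sqrt\mu)\,.
\end{equation}
Writing $|t|^2=b^2+2b\re(t-b)+|t-b|^2$, we conclude from (\ref{variance}) and (\ref{mean}) that $\iint|t|^2\,d\nu\,d\nu=b^2+o(\sqrt\mu)$. Since $b\to4\pi a<0$ by Lemma~\ref{origin}, both sides of (\ref{squeeze}) equal $b+o(\sqrt\mu)$.
\end{proof}

Combining (\ref{mass}) with Lemmas~\ref{origin} and~\ref{bottom}, we arrive at
$$
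1+M\lambda=\frac{2|a|}\pi\,\sqrt\mu\,\big(s+o(1)\big)\,.
$$
For small $\mu$ this has the sign of $s$. By Lemma~\ref{criterion}, $K+V\geq0$ then holds if $s>0$ and fails if $s<0$, and Theorem~\ref{main} is proved.

\appendix
\section{The BCS Integral}

The following formula does not involve $V$ and is well known; see, for instance, \cite[Lemma~1]{HSprb}. We include a derivation. As $\tau=T/\mu\to0$,
\begin{equation}\label{bcsint}
\frac1{(2\pi)^3}\int_{\R^3}\left(\frac1{K_{T,\mu}(p)}-\frac1{p^2}\right)dp=\frac{\sqrt\mu}{2\pi^2}\left(\ln\frac\mu T+\gamma-2+\ln\frac8\pi+o(1)\right).
\end{equation}

Put $|p|=\sqrt\mu\,k$ and $y=(k^2-1)/(2\tau)$. The left side becomes $\sqrt\mu/(2\pi^2)$ times
$$
\int_0^\infty(\tanh y-1)\,dk+\int_0^\infty\frac{\tanh y}{k^2-1}\,dk\,.
$$
The first integral tends to $-2$ by dominated convergence. In the second we integrate by parts, using $(k^2-1)^{-1}=-L'(k)$ with
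$$
L(k)=\frac12\ln\frac{k+1}{|k-1|}=\frac12\ln\frac{(k+1)^2}{2\tau|y|}\,.
$$
The product $L(k)\tanh y$ tends to zero at $k=0$, $1$ and $\infty$, so there are no boundary terms, and the second integral equals
$$
\frac12\int_{-1/(2\tau)}^\infty\left(\ln\frac1{2\tau}+2\ln\left(1+\sqrt{1+2\tau y}\right)-\ln|y|\right)\frac{dy}{\cosh^2y}\,.
$$
The first term contributes $\ln\frac1{2\tau}$, up to an error exponentially small in $1/\tau$. Dominated convergence applies to the other two, and the total is
$$
\ln\frac2\tau-\int_0^\infty\frac{\ln y}{\cosh^2y}\,dy+o(1)\,.
$$
The last integral has the value $\ln(\pi/4)-\gamma$ \cite[4.371]{GR}, which gives (\ref{bcsint}).

\end{document}
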